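\documentclass[preprint,pra,amsmath,amssymb]{revtex4}

\begin{document}

\title{Finite-time collapse of the atomic state during adaptive detection of light scattered into a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light scattered into a cavity by ultracold atoms in an optical lattice measures the atom number. Under direct photocounting, the width of the number distribution is known to decrease exponentially at late times. We show that, with two photodetectors and local oscillators updated after each count, the width becomes exactly zero after a finite time. The distribution of this time is found in closed form. In natural units, its mean is below $2\pi\ln 2$ for every atom number and initial state, whereas for a macroscopic superfluid no measurement of the light can go below $\pi^2/3$. With a modified last step, the probability of incomplete collapse reaches the long-time quantum limit, including its prefactor, with a remainder bounded independently of the atom number. We also find the optimal trade-off between the decay rates of this probability and of the mean variance. One feedback step is necessary and sufficient for photocounting to give a collapse time independent of the atom number.
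\end{abstract}

\maketitle

\section{Introduction}

An ultracold gas coupled to a cavity is a many-body system in which the collapse of a quantum state can be followed in time. The scattered light is entangled with the atom number, and its detection is a quantum nondemolition (QND) measurement that gradually prepares a number eigenstate \cite{MR09}. Since the gas can be probed only for a limited time, it matters how fast this collapse can be, and whether it can ever be completed.

Mekhov and Ritsch \cite{MR11} found, from simulations and an estimate, that the initial square root narrowing of the number distribution is followed by an exponential one. They expected the final number state to be out of practical reach for a macroscopic gas. Exponential collapse has since been proved for general QND measurements, with rates given by relative entropies \cite{BB,BP}, and time-error relations for photocounting were recently derived in Ref.~\cite{KNG}. These works obtain the projection as a long-time limit, although Ref.~\cite{BP} notes that a count removes any component with zero counting rate.

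In optical communication, this removal is arranged on purpose by nulling a candidate amplitude with a local oscillator. Sequential nulling attains the optimal error exponent for a fixed set of coherent states \cite{Bondurant,NGT}. Error-free identification by nulling is optimal for two states \cite{JS,Banaszek}. Van Enk's feedback scheme \cite{vanEnk}, the closest to ours, is optimal for phase-symmetric states at small amplitude. Other near-optimal receivers are given in Ref.~\cite{Sidhu}, but feedback does not always reach the quantum optimum \cite{NKU}. It is also known that a fixed set of pure states can be distinguished without error from a finite mean number of copies \cite{MV,PG}.

In this paper, we use nulling to replace the exponential collapse by an exact one, in a time that stays bounded as the atom number grows [Eqs.~(\ref{law}) and (\ref{mean})]. We then show that, for any number of atoms, photocounting reaches the long-time limit set by arbitrary measurements of the light, including its state-dependent prefactor [Eq.~(\ref{opt})]. To our knowledge, neither result was known. We also determine the best joint decay rates with the mean variance, the short-time limit of photocounting, and the amount of feedback needed. All results are analytical.

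\section{Theoretical model}

We use the model of Refs.~\cite{MR09,MR11}. There are $N\ge1$ atoms at $M$ lattice sites, and a transverse probe illuminates $K$ of the sites. Tunneling, spontaneous emission, and the dispersive cavity shift are neglected. The atoms couple to the cavity through a conserved variable $D$. At a diffraction maximum, $D=z$ is the number of illuminated atoms, and its step is $Z=1$. At a diffraction minimum with $K=M$, one has $D=2z-N$ and $Z=2$, where $z$ is now the number of atoms at odd sites. In both cases $z=0,\dots,N$.

Let $\Pi_z$ project on a given $z$, and let $p_0(z)=\langle\Psi(0)|\Pi_z|\Psi(0)\rangle$ be the initial distribution. For an initially empty cavity, the light at a given $z$ is coherent, with the amplitude
\begin{equation}
\alpha_z(t)=CDf(t),\qquad f(t)=1-e^{(i\Delta_p-\kappa)t}.
\end{equation}
Here $\kappa$ is the cavity decay rate, $\Delta_p$ is the probe-cavity detuning, and $C$ is the stationary amplitude scattered by one atom. We use the dimensionless time
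\begin{equation}
\tau=2\kappa Z^2|C|^2\int_0^t|f(t')|^2dt' ,
\end{equation}
which takes the cavity transient into account exactly. For $\kappa t\gg1$, it is $Z^2$ times the variable $\tau$ of Ref.~\cite{MR11}.

Up to a known displacement, the light that has left the cavity is in a coherent state $|\varphi_z\rangle$ of amplitude $z\sqrt\tau$. The joint state of the atoms, cavity, and output is
\begin{equation}\label{state}
\sum_z e^{i\chi_z(t)}\,\Pi_z|\Psi(0)\rangle\,|\alpha_z(t)\rangle\,|\varphi_z\rangle,
\qquad
\langle\varphi_y|\varphi_z\rangle=e^{-(z-y)^2\tau/2},
\end{equation}
where the phases $\chi_z$ will play no role. Suppose that a measurement of the output gives a record $r$, whose probability density in the state $|\varphi_z\rangle$ is $L_z(r)$. Since the $\Pi_z$ are orthogonal, the conditional distribution is $p(z)\propto p_0(z)L_z(r)$. All probabilities can therefore be calculated at fixed $z$ and then averaged with $p_0$.

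We call the collapse \emph{complete} if $p(z)=1$ for some $z$. The atoms are then exactly in the normalized state $\Pi_z|\Psi(0)\rangle$ and are disentangled from the light. Mixed initial states are covered by purification. A measurement will be characterized by
\begin{equation}
Q(\tau)=\Pr(\text{collapse incomplete at }\tau),\qquad
V(\tau)=\mathbb E\left[\langle z^2\rangle-\langle z\rangle^2\right],
\end{equation}
where $\langle\cdot\rangle$ refers to $p(z)$ and $\mathbb E$ is the average over records.

In a \emph{photocounting scheme}, fractions $w_i$ of the output are sent to finitely many detectors. Each fraction is first displaced by a local oscillator with the envelope $f(t)$. The counting rates per unit $\tau$ are
\begin{equation}\label{rates}
w_i|z-\beta_i|^2,\qquad \sum_iw_i\le1 .
\end{equation}
The fractions and the bounded complex settings $\beta_i$ may depend on time and on earlier counts. The density $L_z(r)$ is the product of the rates at the observed counts, multiplied by $\exp(-\int\text{total rate})$. We say that a detector \emph{nulls} the value $y$ if $\beta_i=y$. A count in this detector makes $p(y)$ exactly zero. Direct counting at the diffraction maximum is the case of one detector with $\beta=0$.

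By the \emph{macroscopic limit} we mean any sequence of unimodal distributions with $p_{\max}=\max_zp_0(z)\to0$. For a superfluid, $p_0$ is binomial, and $p_{\max}$ is of order $N^{-1/2}$ when $z$ counts the atoms in a fixed proper fraction of the lattice.

\section{State collapse for arbitrary atom number}\label{sec:finite}

We split the output into fractions $w$ and $1-w$, with $0<w<1$. The first detector nulls an integer $l$, initially $0$, and the second nulls an integer $h$, initially $N$. After a count in the first detector we replace $l$ by $l+1$. After a count in the second we replace $h$ by $h-1$. Let $T$ be the time at which $l=h$. The scheme requires no knowledge of the initial state.

At the time $T$, after exactly $N$ counts, the collapse is complete. For every $N$ and every outcome $z$,
\begin{equation}\label{law}
\Pr(T\le\tau\,|\,z)=\Theta_z(w\tau)\,\Theta_{N-z}\big((1-w)\tau\big)
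\ \ge\ \Theta(w\tau)\,\Theta\big((1-w)\tau\big),
\end{equation}
where
\begin{equation}\label{theta}
\Theta_m(x)=\sum_{n=-m}^{m}\frac{(-1)^n\,(m!)^2\,e^{-n^2x}}{(m-n)!\,(m+n)!},
\qquad
\Theta(x)=\sum_{n=-\infty}^{\infty}(-1)^ne^{-n^2x}.
\end{equation}
For the balanced splitting $w=1/2$,
\begin{equation}\label{mean}
\mathbb E[T\,|\,z]<2\pi\ln2\approx4.36 .
\end{equation}
For any $w$, and again for all $N$ and all initial states,
\begin{align}
Q(\tau)&\le2e^{-w\tau}+2e^{-(1-w)\tau},\label{Qw}\\
V(\tau)&\le\sum_{k\ge1}(2k-1)\binom{2k}{k}e^{-k^2w\tau}
=2e^{-w\tau}+18e^{-4w\tau}+\dots\label{Vw}
\end{align}
For example, at $w=1/2$ and $\tau=12$ the variance is exactly zero on more than $99\%$ of the trajectories, however large the gas is.

To derive these results, we fix $z$. The distances $z-l$ and $h-z$ decrease in unit steps at the rates $w(z-l)^2$ and $(1-w)(h-z)^2$. They are independent, and each stops at zero. Hence $l\le z\le h$ at all times, and $l=h$ determines $z$ with certainty. Let $\xi_j$ and $\xi_j'$ denote independent exponential random variables of unit mean. Adding the waiting times gives
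\begin{equation}\label{T}
T=\max\Bigg\{\frac1w\sum_{j=1}^{z}\frac{\xi_j}{j^2},\ \frac1{1-w}\sum_{j=1}^{N-z}\frac{\xi'_j}{j^2}\Bigg\}.
\end{equation}
A candidate at a distance $j$ from the true value is thus removed in a time of order $1/j^2$, and these times are summable. This is why $N$ drops out of the bounds. The same mechanism is familiar from Kingman's coalescent \cite{Kingman}, and the relation of such sums to theta functions is classical \cite{BPY}.

The sum $\sum_{j\le m}\xi_j/j^2$ has the Laplace transform $\prod_{j\le m}j^2/(j^2+\lambda)$. By partial fractions, it exceeds $x$ with the probability
\begin{equation}
\sum_{n=1}^me^{-n^2x}\prod_{j\le m,\ j\ne n}\frac{j^2}{j^2-n^2}
=2\sum_{n=1}^m\frac{(-1)^{n-1}(m!)^2\,e^{-n^2x}}{(m-n)!\,(m+n)!}=1-\Theta_m(x).
\end{equation}
The sum grows with $m$, so $\Theta_m$ decreases with $m$. The factorial ratios lie in $[0,1]$ and tend to one, so the limit is $\Theta(x)$ for $x>0$. Together with Eq.~(\ref{T}), this proves Eq.~(\ref{law}).

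For the mean time, we use Jacobi's two-square identity in the form
\begin{equation}
1-\Theta^2(x)=4\sum_{n\ge0}\frac{(-1)^n}{e^{(2n+1)x}+1}.
\end{equation}
The partial sums are bounded by the first term, so the series can be integrated term by term:
\begin{equation}
\mathbb E[T\,|\,z]<\int_0^\infty\left[1-\Theta^2(\tau/2)\right]d\tau
=8\ln2\sum_{n\ge0}\frac{(-1)^n}{2n+1}=2\pi\ln2 .
\end{equation}
This value is approached when both $z$ and $N-z$ are large.

For the remaining bounds, we introduce $R_k=\sum_{j\ge k}\xi_j/j^2$. A telescoping product gives
\begin{equation}\label{moment}
\mathbb E\,e^{k^2R_{k+1}}=\prod_{j>k}\frac{j^2}{(j-k)(j+k)}=\binom{2k}{k}.
\end{equation}
Averaging first over $\xi_k$, we find
\begin{equation}\label{tail}
\Pr(R_k>x)\le\mathbb E\,e^{-k^2(x-R_{k+1})}=\binom{2k}{k}e^{-k^2x}.
\end{equation}
The case $k=1$, applied to both sums in Eq.~(\ref{T}), gives Eq.~(\ref{Qw}). The conditional mean is the estimate of $z$ with the least mean square error, and $l$ is another estimate. Therefore
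\begin{equation}
V\le\mathbb E(z-l)^2=\sum_{k\ge1}(2k-1)\Pr(z-l\ge k)\le\sum_{k\ge1}(2k-1)\Pr(R_k>w\tau),
\end{equation}
and Eq.~(\ref{Vw}) follows from Eq.~(\ref{tail}).

\section{Quantum limits of the state collapse}\label{sec:limits}

We now allow any measurement of the output, including a collective measurement of light stored in a quantum memory. The initial state enters through the overlaps
\begin{equation}
B_n=\sum_z\sqrt{p_0(z)\,p_0(z+n)}\le1 .
\end{equation}
Every such measurement obeys
\begin{align}
Q(\tau)&\ge2\sum_{n\ge1}(-1)^{n-1}B_n\,e^{-n^2\tau/2},\label{Qlim}\\
Q(\tau)\,V(\tau)&\ge\tfrac12B_1^2\,e^{-\tau}.\label{QV}
\end{align}

Equation~(\ref{Qlim}) is a case of a known bound for unambiguous discrimination \cite{Band}, and its derivation is short. Let $\Omega_z$ be the positive operator describing all outcomes with a complete collapse onto $z$. Then $\sum_z\Omega_z\le1$, and $\Omega_z|\varphi_y\rangle=0$ whenever $y\ne z$ and $p_0(y)>0$. For $|v\rangle=\sum_z(-1)^z\sqrt{p_0(z)}\,|\varphi_z\rangle$, it follows that
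\begin{equation}
1-Q=\sum_zp_0(z)\langle\varphi_z|\Omega_z|\varphi_z\rangle
=\sum_z\langle v|\Omega_z|v\rangle\le\langle v|v\rangle .
\end{equation}
Inserting the overlaps (\ref{state}) gives Eq.~(\ref{Qlim}).

To derive Eq.~(\ref{QV}), we put $F_y=\sum_{z\le y}p(z)$. The variable $z$ is the sum of the indicators of the events $z>y$ over $y\ge0$. These indicators have the covariances $F_y(1-F_{y'})\ge0$ for $y\le y'$. Keeping only $y=y'$, we get
\begin{equation}\label{var}
\langle z^2\rangle-\langle z\rangle^2\ge\sum_yF_y(1-F_y)
\ge\sum_y\frac{p(y)\,p(y+1)}{p(y)+p(y+1)},
\end{equation}
where terms $0/0$ are omitted. The last step holds because $ab/(a+b)$ increases in both arguments, while $F_y\ge p(y)$ and $1-F_y\ge p(y+1)$. The denominators sum to at most $2$, so the Cauchy--Schwarz inequality gives
\begin{equation}
S\equiv\sum_y\sqrt{p(y)\,p(y+1)}\le\sqrt{2\left(\langle z^2\rangle-\langle z\rangle^2\right)} .
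\end{equation}
Since $S=0$ after a complete collapse, a second use of this inequality gives $\mathbb ES\le\sqrt{2QV}$. On the other hand, any measurement satisfies $\int\sqrt{L_yL_{y+1}}\,dr\ge|\langle\varphi_y|\varphi_{y+1}\rangle|$ \cite{FC}. Hence
\begin{equation}
\mathbb ES=\sum_y\sqrt{p_0(y)\,p_0(y+1)}\int\sqrt{L_yL_{y+1}}\,dr\ge B_1e^{-\tau/2},
\end{equation}
which proves Eq.~(\ref{QV}).

These bounds fix the best possible decay rates. If $B_1>0$, $Q=O(e^{-\gamma_Q\tau})$, and $V=O(e^{-\gamma_V\tau})$, then
\begin{equation}\label{region}
\gamma_Q\le\tfrac12,\qquad\gamma_Q+\gamma_V\le1 .
\end{equation}
By Eqs.~(\ref{Qw}) and (\ref{Vw}), our scheme with $1/2\le w<1$ has $\gamma_Q=1-w$ and $\gamma_V=w$. The whole optimal trade-off is thus obtained by tuning one beam splitter. Its end point $w=1$, where Eq.~(\ref{Vw}) still holds, is the one-sided sequential nulling of Refs.~\cite{Bondurant,NGT}.

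For comparison, consider direct counting for a superfluid at the diffraction maximum. Equation~(\ref{var}) bounds $V$ from below by $\frac12\mathbb E\min\{p(y),p(y+1)\}$. By Chernoff's theorem \cite{Chernoff}, this average decays at the rate
\begin{equation}
\max_{0\le s\le1}\left[sy^2+(1-s)(y+1)^2-y^{2s}(y+1)^{2-2s}\right],
\end{equation}
which tends to $1/2$ for large $y$. (The average is dominated by rare records and decays more slowly than the typical trajectory considered in Ref.~\cite{MR11}.) Thus, for any $1/2<w<1$ and large $N$, nulling both completes the collapse and improves the decay rate of the mean variance, by a factor that approaches two as $w\to1$.

In the macroscopic limit, Eq.~(\ref{Qlim}) is sharp at every $\tau$. A unimodal distribution has $\sum_z|p_0(z+1)-p_0(z)|=2p_{\max}$, so that
\begin{equation}
B_n\ge\sum_z\min\{p_0(z),p_0(z+n)\}\ge1-np_{\max}\to1 .
\end{equation}
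The right-hand side of Eq.~(\ref{Qlim}) therefore tends to $1-\Theta(\tau/2)$. Conversely, with $q=e^{-\tau/2}$, Jacobi's triple product gives
\begin{equation}
\sum_nq^{n^2}e^{in\theta}=\prod_{m\ge1}(1-q^{2m})(1+2q^{2m-1}\cos\theta+q^{4m-2})\ge\Theta(\tau/2),
\end{equation}
because every factor is smallest at $\theta=\pi$. Hence the matrix $\langle\varphi_y|\varphi_z\rangle-\Theta(\tau/2)\delta_{yz}$ is positive semidefinite, and it is the Gram matrix of some vectors $|\zeta_z\rangle$. As in Ref.~\cite{DG}, the map $|\varphi_z\rangle\mapsto\sqrt{\Theta(\tau/2)}\,|z\rangle\oplus|\zeta_z\rangle$, with orthonormal $|z\rangle$, is then an isometry. It reveals $z$ with the probability $\Theta(\tau/2)$. The optimum over all measurements is consequently
\begin{equation}\label{macro}
\sup\,[1-Q(\tau)]\to\Theta(\tau/2).
\end{equation}
By Fatou's lemma, the mean collapse time in this limit is at least
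\begin{equation}
\int_0^\infty[1-\Theta(\tau/2)]\,d\tau=2\,\mathbb ER_1=\pi^2/3 .
\end{equation}
The value (\ref{mean}) exceeds this bound by the factor $6\ln2/\pi<1.33$.

\section{Optimal final stage of the collapse}\label{sec:final}

For a macroscopic gas, the balanced scheme gives $Q\simeq4e^{-\tau/2}$ at long times, twice the limit (\ref{macro}). This gap can be closed for every initial distribution with $B_1>0$ by changing only the wait for the last count.

We run the balanced scheme until the time $\sigma$ at which $h-l=1$. Let $W_+\ge W_-$ be the weights $p_0(z)L_z(r)$ of the two remaining values, where $r$ is the record up to $\sigma$. For a time $d=\ln(W_+/W_-)$, which is infinite if $W_-=0$, we send all the light to the detector nulling the \emph{less} probable value. We then return to the balanced splitting. The first count after $\sigma$ completes the collapse. This last step realizes the known optimum for two states with unequal probabilities \cite{JS,Banaszek}. What has to be shown is that the preceding $N-1$ eliminations cost nothing at leading order.

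For all $N$, all initial states, and all $\tau\ge1$, this scheme satisfies
\begin{equation}\label{opt}
2B_1e^{-\tau/2}-3e^{-2\tau}\ \le\ Q_{\rm opt}(\tau)\ \le\ Q(\tau)\ \le\ 2B_1e^{-\tau/2}+6(1+\tau)e^{-\tau}.
\end{equation}
Here $Q_{\rm opt}$ is the infimum over all measurements of the light. Thus $Q/Q_{\rm opt}\to1$ as $\tau\to\infty$, uniformly over all atom numbers and all states with $B_1$ bounded away from zero. The scheme does not need to know the final time in advance.

The first inequality follows from Eq.~(\ref{Qlim}). We drop the odd terms with $n\ge3$, and bound the even terms by $2\sum_{m\ge1}e^{-2m^2\tau}\le3e^{-2\tau}$.

To prove the last inequality, we consider the joint density $g_r(s)$ of obtaining the record $r$ and then no count during a time $s$. For $s<d$, the counting rate is $1$ for the more probable value and $0$ for the other. For $s>d$, it is $1/2$ for both. Hence
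\begin{equation}\label{g}
g_r(s)=\begin{cases}W_+e^{-s}+W_-,&s\le d,\\[2pt]2\sqrt{W_+W_-}\,e^{-s/2},&s\ge d.\end{cases}
\end{equation}
In the first case $W_-\le\sqrt{W_+W_-}\,e^{-s/2}$. In both cases, therefore,
\begin{equation}\label{gbound}
g_r(s)\le2\sqrt{W_+W_-}\,e^{-s/2}+(W_++W_-)\,e^{-s}.
\end{equation}
The sum $W_++W_-$ is the total density of $r$, since all other values have been excluded. Let $\Gamma_z$ be the set of records that end with the pair $\{z,z+1\}$. We integrate Eq.~(\ref{gbound}) at $s=\tau-\sigma$ over the records with $\sigma\le\tau$, and add $\Pr(\sigma>\tau)$. The result is
\begin{equation}\label{split}
Q\le2e^{-\tau/2}\sum_z\sqrt{p_0(z)p_0(z+1)}\int_{\Gamma_z}e^{\sigma/2}\sqrt{L_zL_{z+1}}\,dr
+\mathbb E\min\{1,e^{\sigma-\tau}\}.
\end{equation}

Each integral in Eq.~(\ref{split}) equals one. Indeed, along a record in $\Gamma_z$, the integers $j=z-l$ and $k=h-z-1$ are nonnegative. The two detectors have the rates $j^2/2$ and $(k+1)^2/2$ for the value $z$. For the value $z+1$, their rates are $(j+1)^2/2$ and $k^2/2$. In $\sqrt{L_zL_{z+1}}$, each count contributes the geometric mean of its two rates, which is $j(j+1)/2$ or $k(k+1)/2$. The intervals between counts contribute a decay at the arithmetic mean of the total rates,
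\begin{equation}\label{identity}
\frac{j^2+(j+1)^2+k^2+(k+1)^2}{4}=\frac{j(j+1)}2+\frac{k(k+1)}2+\frac12 .
\end{equation}
The factor $e^{\sigma/2}$ cancels the last term. The integrand is therefore the path density of two independent processes, in which $j$ and $k$ decrease at the rates $j(j+1)/2$ and $k(k+1)/2$ until both vanish. They vanish with probability one, and $\Gamma_z$ is the set of all their paths. The first term in Eq.~(\ref{split}) is thus exactly $2B_1e^{-\tau/2}$.

The second term equals $\Pr(\sigma+\xi_0>\tau)$, where $\xi_0$ is an independent exponential variable of unit mean. While $h-l=n$, the total counting rate at any $z$ is
\begin{equation}
\tfrac12\left[(z-l)^2+(h-z)^2\right]\ge n^2/4 .
\end{equation}
Writing each waiting time as an independent $\xi_n$ divided by the current rate, we get $\sigma\le4R_2=\xi_2+4R_3$. For every real $x\le\tau$, one has $\Pr(\xi_0+\xi_2>x)\le(1+\tau)e^{-x}$. Equation~(\ref{moment}) with $k=2$ then gives
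\begin{equation}
\Pr(\sigma+\xi_0>\tau)\le(1+\tau)e^{-\tau}\,\mathbb E\,e^{4R_3}=6(1+\tau)e^{-\tau},
\end{equation}
which completes the proof of Eq.~(\ref{opt}).

The modification does not slow down the collapse at any time. Without it, $g_r(s)$ would be $(W_++W_-)e^{-s/2}$. This exceeds Eq.~(\ref{g}) by $(1-e^{-s/2})(W_+e^{-s/2}-W_-)\ge0$ for $s\le d$, and by $(\sqrt{W_+}-\sqrt{W_-})^2e^{-s/2}$ for $s\ge d$. The bounds $1-Q\ge\Theta^2(\tau/2)$ and $\mathbb ET<2\pi\ln2$ therefore remain valid.

\section{Limits of photocounting and role of the feedback}

In this section we turn to short times. Poisson summation gives $\Theta(\tau/2)\simeq\sqrt{8\pi/\tau}\,e^{-\pi^2/(2\tau)}$ as $\tau\to0$. The probability $\Theta^2(\tau/2)$ guaranteed by our schemes thus has the exponent $\pi^2/\tau$, twice that of the quantum limit (\ref{macro}). This loss is unavoidable for photocounting. In the macroscopic limit, all schemes of the form (\ref{rates}), with arbitrary feedback, obey
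\begin{equation}\label{short}
\limsup\,[1-Q(\tau)]\le e^{\pi^2/\tau}\left[\frac{\pi^2/\tau}{\sinh(\pi^2/\tau)}\right]^2
\simeq\frac{4\pi^4}{\tau^2}\,e^{-\pi^2/\tau}\quad(\tau\to0).
\end{equation}
The scheme of Sec.~\ref{sec:final} therefore also has the best short-time exponent available to photocounting.

To derive Eq.~(\ref{short}), we fix $z$ and note that a value $y$ can be excluded only by a count in a detector nulling $y$. Let $A(s)$ be the set of values $y\ne z$ with $p_0(y)>0$ that have not been excluded by the time $s$. Define
\begin{equation}
H_A(x)=\Pr\Bigg(\sum_{y\in A}\frac{\xi_y}{(z-y)^2}\le x\Bigg),\qquad H_\emptyset=1 .
\end{equation}
Convolution with an exponential density gives $H_A'=(z-y)^2(H_{A\setminus\{y\}}-H_A)\ge0$ for each $y\in A$. If a fraction $u_y$ of the light is currently used to null $y$, this value is removed at the rate $u_y(z-y)^2$. The mean rate of change of $H_{A(s)}(\tau-s)$, given the past, is then
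\begin{equation}
-H_A'+\sum_{y\in A}u_y(z-y)^2\left(H_{A\setminus\{y\}}-H_A\right)
=-\Big(1-\sum_{y\in A}u_y\Big)H_A'\le0 .
\end{equation}
At $s=\tau$, the quantity $H_{A(\tau)}(0)$ is the indicator of a complete collapse. The collapse probability at the given $z$ is thus at most $H_{A(0)}(\tau)$.

For any fixed $m$, the set $A(0)$ contains $z\pm1,\dots,z\pm m$ with probability at least $1-2mp_{\max}\to1$. In that case, Markov's inequality gives $H_{A(0)}(\tau)\le e^{\lambda\tau}\prod_{k\le m}(1+\lambda/k^2)^{-2}$ for any $\lambda>0$. As $m\to\infty$, the product tends to $(\pi\sqrt\lambda/\sinh\pi\sqrt\lambda)^2$. The choice $\lambda=\pi^2/\tau^2$ yields Eq.~(\ref{short}).

We next ask how much feedback is needed. For a unimodal $p_0$, every photocounting scheme whose settings are programmed in advance has
\begin{equation}\label{nofb}
1-Q(\tau)\le(1+\tau)\,p_{\max}.
\end{equation}
A superfluid then needs a time of at least the order $\sqrt N$. In contrast, a single feedback step allows
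\begin{equation}\label{onefb}
Q(\tau)\le6\,e^{-(\tau-4)/8}
\end{equation}
at any prescribed $\tau>4$, for all $N$ and all initial states.

Without feedback, the integrals $\Lambda_y=\int_0^\tau u_y\,ds$ are fixed numbers with $\sum_y\Lambda_y\le\tau$. Unless $z$ is the largest populated value, a collapse onto $z$ requires the exclusion of $z+1$. This has the probability $1-e^{-\Lambda_{z+1}}\le\Lambda_{z+1}$. Averaging over $z$ gives Eq.~(\ref{nofb}).

For Eq.~(\ref{onefb}), we write $\tau=8x+4$ and first count with $\beta=0$ for a time $4x$. The number of counts $m$ is Poissonian with the mean $\mu=4xz^2$. Let $\hat z$ be the integer nearest to $\sqrt{m/(4x)}$. The Chernoff bound for either Poisson tail beyond a point $u$ is $\exp[-u\ln(u/\mu)+u-\mu]\le\exp[-(\sqrt u-\sqrt\mu)^2]$. Therefore
\begin{equation}
\Pr(\hat z\ne z)\le\Pr\left(|\sqrt m-\sqrt\mu|\ge\sqrt x\right)\le2e^{-x}.
\end{equation}
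We then null each $y\ne\hat z$ in turn, for the preset time $(x+2\ln k)/k^2$ with $k=|y-\hat z|$. The sweep takes at most $\pi^2x/3+4\sum_k(\ln k)/k^2<4x+4$. If $\hat z=z$, the value $y$ survives with the probability $e^{-x}/k^2$. Summing over $y$ gives $Q\le(2+\pi^2/3)e^{-x}$, and hence Eq.~(\ref{onefb}). A wrong estimate $\hat z$ can leave the collapse incomplete, but it never produces a wrong result. This version avoids the fast feedback of Sec.~\ref{sec:finite}, where the initial counting rate is of order $N^2$.

Two detector imperfections are easily included. An efficiency $\epsilon$ multiplies all rates (\ref{rates}) by $\epsilon$. The collapse then remains exact, with $\tau$ replaced by $\epsilon\tau$. Dark counts at a total rate $\nu$ per unit $\tau$ do destroy exactness. However, a run of the balanced scheme coincides with the ideal one unless a dark count occurs before $T$. The probability of a wrong result is therefore at most $\nu\,\mathbb ET\le(2\pi\ln2)\,\nu/\epsilon$, again independently of $N$.

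\section{Conclusions}

The exponential narrowing of the atom number distribution is a property of direct photocounting. With adaptive nulling, the same scattered light projects the atoms exactly on a number eigenspace, in a mean time below $2\pi\ln2$ for a gas of any size. With a modified last step, the probability of an incomplete collapse is $2B_1e^{-\tau/2}+O(\tau e^{-\tau})$, and no measurement of the light can improve its leading term. For a macroscopic gas, the same scheme has the best short-time exponent among all photocounting schemes. An unbalanced beam splitter gives every optimal pair of decay rates for this probability and the mean variance.

These statements hold within the QND model, without tunneling or spontaneous emission. We have not determined the least mean collapse time attainable by photocounting in the macroscopic limit. Our bounds place it between $\pi^2/3$ and $2\pi\ln2$.

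\end{document}
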